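# A short proof of Zinde-Walsh's identification theorem for convolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinde-Walsh showed that the convolutions $g*f$ and $(x_kg)*f$ determine a tempered distribution $g$ when one of the two Fourier transforms is continuously differentiable and suitable support conditions hold. We derive both cases of her theorem, with its solution formulas, from one identity. We make explicit the conventions under which these formulas have meaning, and show that uniqueness fails without them. We also show that the accompanying well-posedness and consistency theorems are false as stated, and prove corrected versions.

## 1. Introduction

Several measurement error models lead to the system
$$g*f=w_1,\qquad (x_kg)*f=w_{2k}\quad(k=1,\dots,d)$$
on $\mathbb R^d$, with $g$ and $f$ unknown. Let $\gamma,\phi,\varepsilon_1,\varepsilon_{2k}$ be the Fourier transforms of $g,f,w_1,w_{2k}$, with kernel $e^{is\cdot x}$. The transformed system is
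$$\gamma\phi=\varepsilon_1,\qquad (\partial_k\gamma)\phi=i\varepsilon_{2k}.\tag{1}$$

**Previous results.** Solving such systems through a logarithmic derivative is classical in the literature on Kotlarski's lemma [5]; see Cunha, Heckman and Schennach [1]. In regression, the second equation is due to Newey [7]. Schennach [10] and Zinde-Walsh [12] treated $d=1$ with generalized functions.

The result for general $d$, with either factor differentiable, is Theorem 3 of Zinde-Walsh [ZW]. We take it as the main theorem of that paper, since the later results on (1) rest on it. The companion papers [13, 14] refer to [ZW] for the proof, and I know of no simpler one.

That proof starts from a division lemma (Lemma 1), obtained by a covering argument and by extending functionals to continuous test functions. It then treats the two cases separately. Each case uses division, a further extension argument by contradiction, and uniqueness for a differential system. The second case also uses a deconvolution theorem (Theorem 2).

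**What is new.**

- Section 3 proves both cases at once from identity (3). It needs no division lemma or deconvolution theorem, and uses no result of [ZW]. We keep the logarithmic derivative, and Zinde-Walsh's idea of localizing where a continuous factor is nonzero.
- Section 4 shows that the conventions left implicit in [ZW] cannot be dropped.
- Section 5 disproves Theorems 5 and 6 of [ZW], on well-posedness and plug-in consistency. It obtains corrected versions from one compactness argument.

The proof of the main theorem does not depend on Sections 4 and 5.

## 2. The theorem

Assumptions 1–3 of [ZW] serve to arrive at (1), which is the subject of the theorem.

As in [ZW], the support "supp" of a continuous function is the open set where it is nonzero. For other distributions it is the usual closed support. We write $\operatorname{spt}$ for the closed support in all cases. Thus $W=\operatorname{supp}\gamma$ is open or closed.

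If $W$ is open, as in case (a) below, put $\Omega=W$. Otherwise let $\Omega$ be an open neighbourhood of $W$ on which $\phi$ is $C^1$ and has no zeros.

**Theorem 1** ([ZW, Theorem 3]). *Let $\gamma,\phi\in\mathcal S'(\mathbb R^d)$ satisfy (1), with $\operatorname{supp}\phi\supset\operatorname{supp}\gamma=W$. Suppose $W$ is connected and has $0$ as an interior point. Read products and path integrals according to (C1) and (C2) below.*

*(a) If $\gamma$ is $C^1$ on $W$ and $\gamma(0)=c$, the equations $\kappa_k\varepsilon_1=i\varepsilon_{2k}$ have continuous solutions $\kappa_k$, unique on $W$, and*
$$\gamma(s)=c\exp\int_0^s\sum_k\kappa_k(t)\,dt_k\qquad(s\in W).$$

*(b) If $\phi$ is $C^1$ on $W$ and $\phi(0)=1$, the equations $\kappa_k\varepsilon_1=\partial_k\varepsilon_1-i\varepsilon_{2k}$ have continuous solutions $\kappa_k$, unique on $W$, and on $W$*
$$\gamma=\tilde\phi^{-1}\varepsilon_1,\qquad \tilde\phi(s)=\exp\int_0^s\sum_k\kappa_k(t)\,dt_k.$$

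*In both cases, given $W$, the data determine $g$. If $\operatorname{supp}\phi=W$, they also determine $f$.*

### (C1) Products

A continuous function cannot multiply every distribution. The proof in [ZW] takes for granted that the products it writes exist and obey the usual rules. We state these rules precisely.

The *multipliers* form an algebra $\mathcal A$ with $C^\infty(\Omega)\subset\mathcal A\subset C(\Omega)$. They act bilinearly and associatively on a space $\mathcal M\subset\mathcal D'(\Omega)$, extending multiplication by smooth functions. If $b\in\mathcal A$ and $\chi$ is smooth with $\operatorname{spt}\chi\subset\{b\ne0\}$, then $\chi/b\in\mathcal A$.

The differentiable factor and its first derivatives are multipliers, the other factor lies in $\mathcal M$, and the $\kappa_k$ are sought among multipliers. In (b), the product rule holds:
$$\partial_k(\phi\gamma)=\phi\,\partial_k\gamma+(\partial_k\phi)\gamma.\tag{2}$$

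Any product with these properties may be used. The standard one takes $\mathcal A=C^r$, takes $\mathcal M$ to be the distributions of order at most $r$, and sets $\langle bT,\psi\rangle=\langle T,b\psi\rangle$. The rules then follow at once from those for functions.

- With $r=0$, all continuous functions are multipliers. So (C1) is no restriction when the other factor is a locally integrable function or a measure.
- With $r=\infty$, all distributions are allowed. So (C1) is no restriction when the differentiable factor is smooth.

These two choices already cover pairs of probability laws and all the tempered pairs in Table 1 of [ZW].

### (C2) Closed supports

If $W$ is open, any two of its points are joined by a polygonal path, and nothing more is needed.

If $W$ is not open, the formula in (b) presupposes two things, because $\kappa_k$ and $\tilde\phi$ are specified only on $W$:

1. Each point of $W$ is joined to $0$ by a rectifiable path in $W$.
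2. For $T\in\mathcal M$ with $\operatorname{spt}T\subset W$, the product $bT$ depends only on $b|_W$.

For the standard product, property 2 holds whenever $W$ is the closure of its interior. Indeed, if $b=0$ on $W$, its derivatives up to order $r$ vanish there. Take cutoffs $\chi_\delta$ equal to $1$ near $W$, supported within distance $\delta$ of $W$, with $\partial^\alpha\chi_\delta=O(\delta^{-|\alpha|})$. For a test function $\psi$, Taylor's formula gives $\chi_\delta b\psi\to0$ in $C^r$. Hence $\langle T,b\psi\rangle=\langle T,\chi_\delta b\psi\rangle\to0$. For $r=\infty$, use the finite order of $T$ near $\operatorname{spt}\psi$.

In particular, for the standard product (C2) is automatic when $d=1$, and when $W$ is convex as in [13].

## 3. Proof of Theorem 1

Put
$$(p,T,F_k)=\begin{cases}(\gamma,\ \phi,\ i\varepsilon_{2k})&\text{in case (a)},\\ (\phi,\ \gamma,\ \partial_k\varepsilon_1-i\varepsilon_{2k})&\text{in case (b)}.\end{cases}$$
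In both cases $p$ is $C^1$ without zeros on $\Omega$, and $W\subset\operatorname{spt}T$. By (1) and (2), $\varepsilon_1=pT$ and $F_k=(\partial_kp)T$. So for every multiplier $\kappa$,
$$\boxed{\ \kappa\,\varepsilon_1-F_k=(\kappa p-\partial_kp)\,T.\ }\tag{3}$$

Thus $\kappa_k=\partial_kp/p$ solves the $k$th equation. Conversely, let $\kappa$ be any solution and put $b=\kappa p-\partial_kp$, so that $bT=0$. For every test function $\chi$ supported in $\{b\neq0\}$,
$$\chi T=(\chi/b)(bT)=0.\tag{4}$$
Hence $b$ vanishes on $\Omega\cap\operatorname{spt}T$, and $\kappa=\partial_kp/p$ on $W$.

Along a path in $W$ starting at $0$, parametrized by arc length, the Lipschitz function $p\exp(-\int\sum_k\kappa_k\,dt_k)$ has derivative zero almost everywhere. Therefore
$$p(s)=p(0)\exp\int_0^s\sum_k\kappa_k\,dt_k\quad(s\in W),\qquad T=p^{-1}(pT)=p^{-1}\varepsilon_1.$$
These are the stated formulas, and they determine both factors on $W$. A factor whose support is $W$ is then determined entirely, and so is its inverse Fourier transform. ∎

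## 4. The conventions cannot be dropped

### Existence of the convolutions does not replace (C1)

The following example is in the spirit of Mattner's incomplete location families [6].

Define a probability law on $\mathbb Z$ by $f(0)=5/7$ and $f(\pm4^j)=8^{-j}$ for $j\ge1$. Its first absolute moment is $2$, so $\phi\in C^1$. Also $\phi\ge3/7$.

We construct a nonzero, polynomially bounded $g_0$ on $\mathbb Z$ such that, for all $z\in\mathbb Z$,
$$\sum_u g_0(z-u)f(u)=0,\qquad \sum_u u\,g_0(z-u)f(u)=0,\tag{5}$$
with only finitely many nonzero terms in each sum.

Enumerate $\mathbb Z$ as $z_1,z_2,\dots$ with $|z_j|\le j/2$. Put $g_0(0)=1$. At stage $j$ we assign values $\alpha_j,\beta_j$, of modulus at most $64^j$, to the points $z_j-4^j$ and $z_j+4^j$. All these points are distinct and nonzero. Elsewhere $g_0=0$.

Suppose a point of stage $i\ne j$ contributes to (5) at $z_j$. Then $z_j-z_i$ is a difference of two distinct atoms of $f$, one of which is $\pm4^i$. So $|z_j-z_i|\ge\frac34 4^i$, which forces $4^i<j$. That point therefore belongs to an earlier stage, and its value has modulus at most $64^i\le j^3$.

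Consequently (5) at $z_j$ reads
$$8^{-j}(\alpha_j+\beta_j)=S_0,\qquad 2^{-j}(\alpha_j-\beta_j)=S_1,$$
where $S_0,S_1$ are already known, $|S_0|\le j^3$ and $|S_1|\le2j^3$. The solution satisfies $|\alpha_j|,|\beta_j|\le8^jj^3\le64^j$. This completes the induction and gives $g_0(x)=O(|x|^3)$.

View $g_0$ as a tempered sum of point masses. By (5), $g_0*f=(xg_0)*f=0$. So all the distributions $g=\delta+tg_0$ give the same data. For all but countably many $t$ their transforms have support $\mathbb R$, since on each rational interval the transform vanishes for at most one $t$.

The spaces $\operatorname{span}\{\delta,g_0,xg_0\}$ and $\operatorname{span}\{f\}$ are finite-dimensional, so they form a convolution pair in the sense of [ZW]. Thus Assumptions 1–3 there do not give uniqueness without rules for the products.

### Both parts of (C2) are needed

Suppose $\eta(0)=0$ and $(\partial_k\eta)\gamma=0$ for all $k$. By the product rule, the pairs $(\gamma,1)$ and $(e^{-\eta}\gamma,e^\eta)$ give the same data. In both examples below $W$ is compact, and we cut $\eta$ off outside a neighbourhood of $W$.

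*Without part 1.* Whitney [11] constructed $\eta_0\in C^1(\mathbb R^2)$ that is nonconstant on an arc $J$ on which $\nabla\eta_0=0$. Translate so that $0\in J$. Let $\eta=\theta\circ\eta_0$, where $\theta$ is smooth and vanishes near $\eta_0(0)$ but not on all of $\eta_0(J)$. Let $W$ be the union of $J$ and a small closed disc about $0$. For a finite positive measure $\gamma$ with support $W$, the two pairs have the same data but differ.

*Without part 2.* Let $W\subset\mathbb R^3$ be the closed unit ball together with the segment from $0$ to $(0,0,3)$. Let $P=s_1^5+s_2^5+s_1^2s_2^2$, a standard example of a germ outside its own Jacobian ideal (cf. Saito [9]). Define
$$\langle T,\psi\rangle=c_{50}+c_{05}-\tfrac52c_{22},$$
where $c_{ab}$ is the Taylor coefficient of $s_1^as_2^b$ in $\psi(s_1,s_2,3)$. Direct substitution gives
$$(\partial_1P)T=(\partial_2P)T=P^2T=0,\qquad \langle T,P\rangle=-\tfrac12.$$

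Take $\gamma=\mu+T$, with $\mu$ a finite positive measure with support $W$. Take $\eta=\chi(s_3)P$, where $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ near $3$. Then $(\partial_k\eta)\gamma=0$ for all $k$, but $e^{-\eta}\gamma-\gamma=-PT\ne0$.

## 5. Well-posedness and consistency

Write $\mathcal O_M$ for the smooth functions whose derivatives of all orders are polynomially bounded.

### 5.1 Theorem 5 of [ZW] is false as stated

Part (a) of that theorem concerns pairs $(\gamma_n,\phi_n)$ and $(\gamma,\phi)$ in $\mathcal S'\times\mathcal O_M$ that satisfy Theorem 1(b), with one polynomial bound for all $\phi_n^{\pm1}$ and $\phi^{\pm1}$. It asserts that convergence of the data in $\mathcal S'$ implies $g_n\to g$. Take
$$\gamma=e^{-s^2},\qquad\phi=1,\qquad\gamma_n=2\gamma,\qquad\phi_n=\tfrac12\bigl(1+e^{-n^2s^2}\bigr).$$
Then $\phi_n(0)=1$ and $\frac12\le\phi_n\le1$. Also $\gamma_n\phi_n\to\gamma$ and $\gamma_n'\phi_n\to\gamma'$ in $L^1$. But $g_n=2g$ for every $n$.

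### 5.2 Theorem 6 of [ZW] is false as stated

One observes an i.i.d. sample of $(x,y,z)$, where
$$y=g(x^*)+u_y,\qquad x=x^*+u_x,\qquad z=x^*+u.$$
Here $w_1=E(y\mid z)$ and $w_{2k}=E(x_ky\mid z)$. Assumptions 4–7 of [ZW] require the following.

- The error $u$ is independent of $z$. Each of $u_x,u_y$ has mean zero given $z$ and the other errors.
- $g$ is integrable, possibly plus a term whose transform has compact null support inside the open support of the transform of the first term. The set $\operatorname{supp}\gamma$ is connected and has $0$ as an interior point.
- $\phi\in\mathcal O_M$. The density $f_z$ and the $w$'s are continuous. The $w$'s, $\partial_k\phi$, $1/\phi$ and $1/f_z$ are smaller in modulus than a known polynomial $V(1+z^2)^m$.
- The conditional moments of some order $q>d+1$ of $y/(1+z^2)^m$ and $xy/(1+z^2)^m$ are bounded.
- The bandwidth satisfies $h\to0$ and $n^{1-d/(q-1)}h^d\to\infty$.

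The $w$'s are estimated by Nadaraya–Watson estimators with the uniform kernel. These are zero on empty windows, and are replaced by $V(1+z^2)^m$ wherever their modulus reaches that bound. Call their Fourier transforms $\hat\varepsilon$.

For $d=1$ the plug-in estimator is $\hat\gamma=\hat a\hat\varepsilon_1$, with $\hat a(s)=\exp\bigl(-\int_0^s(\hat\varepsilon_1'-i\hat\varepsilon_2)/\hat\varepsilon_1\bigr)$. Equivalently,
$$\hat\gamma(s)=\hat\varepsilon_1(0)\exp\Bigl(i\int_0^s\hat\varepsilon_2/\hat\varepsilon_1\Bigr).\tag{6}$$
Part (i) of the theorem asserts that $\hat\gamma\to\gamma$ in probability in $\mathcal S'$ when $\operatorname{supp}\gamma$ is bounded. Part (ii) asserts this in general, after $\hat a$ is clipped at $V(1+s^2)^m$.

**Proposition 2.** *Both parts fail for one model with $d=1$, for every admissible bandwidth.*

*Proof.* Let $u=0$ and let $z$ be standard Cauchy. Let $\gamma$ be smooth, even, positive on $(-2,2)$ and zero elsewhere, scaled so that $|g|\le1$. Given $z$, let $\xi$ be a fair sign and $B$ an independent Bernoulli variable with mean $1/(1+z^2)$. Put
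$$y=g(z)+\xi z^2,\qquad x=z(1+z^2)B.$$
Then $|y|\le1+z^2$ and $|xy|\le B(1+z^2)^{5/2}$. All the assumptions hold with $m=3$ and $V=100$. For $h\le1$ the kernel estimates have modulus at most $27(1+z^2)^3$, so they are not clipped.

We have $E|xy|^{1/2}\le E(1+z^2)^{1/4}<\infty$. By the Marcinkiewicz–Zygmund strong law, $\sum_i|x_iy_i|=o(n^2)$ almost surely. Hence
$$\sup|\hat\varepsilon_2|\le2h\sum_i|x_iy_i|=o(hn^2).$$

Let $A_n$ be the event that some $j$ has $|z_j|>3n$ and $\sum_{i\ne j}(1+z_i^2)\le n^2$. At most one $j$ can qualify, and $nP(|z|>3n)\to2/(3\pi)$. The other observations all lie in $[-n,n]$ with probability tending to $e^{-2/\pi}$. Given that they do, the sum has mean $(2/\pi+o(1))n^2$. Markov's inequality gives
$$\liminf P(A_n)\ge\frac{2}{3\pi}\,e^{-2/\pi}\Bigl(1-\frac2\pi\Bigr)>0.$$

On $A_n$ the kernel window around $z_j$ meets no other window, and $|y_j|\ge8n^2$. Therefore
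$$\Bigl|\hat\varepsilon_1(s)-2hy_je^{isz_j}\frac{\sin hs}{hs}\Bigr|\le2hn^2\le\frac{h|y_j|}{4}.$$
So $h|y_j|\le|\hat\varepsilon_1|\le3h|y_j|$ on $[-1,1]$. By (6), $\hat\gamma=\hat\varepsilon_1(0)(1+o(1))$ uniformly there. Also $|\hat a|\le3+o(1)$ there, so the clipping in (ii) is inactive.

Take a test function $\psi\ge0$ supported in $[-1,1]$ with integral $1$. On $A_n$,
$$|\langle\hat\gamma,\psi\rangle|\ge(8-o(1))hn^2\to\infty.\qquad∎$$

### 5.3 Corrected versions

We replace the logarithmic derivative by an equation that is linear in a candidate $a$ for $1/\phi$. Kato, Sasaki and Ura [4] use a similar linearization of Kotlarski's identity. For data $e=(e_1,e_{21},\dots,e_{2d})$ put
$$L_k(a;e)=\partial_k(ae_1)-iae_{2k}.$$
By (1) and the product rule,
$$L_k(a;\varepsilon)=\bigl(\partial_k(a\phi)\bigr)\gamma.\tag{7}$$

Fix an integer $r\ge0$. Let $\|\psi\|_r=\max_{|\alpha|\le r}\sup_s(1+|s|)^r|\partial^\alpha\psi(s)|$, and let $\|\cdot\|_{-r}$ be the dual norm, maximized over components. Define
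$$K_N=\{a\in C^\infty:\ a(0)=1,\ |\partial^\alpha a|\le N(1+|s|)^N\text{ for }|\alpha|\le r+2\},$$
$$R(a;e)=\max_k\sup_{|t|\le1}\bigl|\langle L_k(a;e),e^{-|s|^2+it\cdot s}\rangle\bigr|.$$
The last pairing is analytic in $t$. So $R(a;e)=0$ forces $L_k(a;e)=0$ for all $k$, by Fourier uniqueness.

**Theorem 3.** *Let $\phi\in\mathcal O_M$ have no zeros, with $\phi(0)=1$. Let $\operatorname{spt}\gamma$ be the closure of a connected open set $U\ni0$. Suppose that $e_n\to\varepsilon$ in $\mathcal S'$ and $\sup_n\|e_n\|_{-r}<\infty$. If $a_n\in K_N$ for a fixed $N$ and $R(a_n;e_n)\to0$, then $a_ne_{1n}\to\gamma$ in $\mathcal S'$.*

*Proof.* By Arzelà–Ascoli, every subsequence has a further subsequence along which $a_n\to a$ in $C^{r+1}_{\rm loc}$. For $\psi\in\mathcal S$, the polynomial bounds give $\|(a_n-a)\psi\|_r\to0$. Moreover $a\psi$ is a $\|\cdot\|_r$-limit of test functions. Hence $a_ne_n\to a\varepsilon$ in $\mathcal S'$, and $R(a;\varepsilon)=0$.

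The distribution $\gamma=\varepsilon_1/\phi$ has order at most $r$. By (7) and the cancellation (4), $\nabla(a\phi)=0$ on $U$. So $a\phi=1$ on $\overline U$. Property 2 of (C2), proved above for such sets, gives $a\varepsilon_1=(a\phi)\gamma=\gamma$. The limit is thus the same for all subsequences. ∎

**Well-posedness.** For $\gamma,\phi$ as in Theorem 3, the assertion in §5.1 becomes true if each derivative of $1/\phi_n$ has a polynomial bound independent of $n$. To see this, take $a_n=1/\phi_n$. Then $R(a_n;e_n)=0$, and the Banach–Steinhaus theorem supplies $r$.

**A consistent estimator.** Take $r=2|m|+d+1$ and put $\delta_n=\|\hat\varepsilon-\varepsilon\|_{-r}$. We use penalized minimum distance, a standard device in ill-posed problems [2, 3, 8].

**Corollary 4.** *Under the assumptions listed in §5.2, $E\delta_n\to0$. Let $\lambda_n>0$ satisfy $\lambda_n\to0$ and $E\delta_n/\lambda_n\to0$. Choose $(\tilde N,\tilde a)$ to minimize $R(a;\hat\varepsilon)+\lambda_nN$ over $N\in\mathbb N$ and $a\in K_N$, to within $\lambda_n$. Then the inverse Fourier transform of $\tilde a\hat\varepsilon_1$ converges to $g$ in probability in $\mathcal S'$.*

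The choice can be made measurably by searching a countable $C^{r+1}_{\rm loc}$-dense subset of each $K_N$.

*Proof.* At each point, the number of observations in the kernel window tends to infinity in probability. The $w$'s are continuous and the conditional variances are locally bounded. So each clipped estimate $\tilde w$ converges pointwise in probability. Dominated convergence gives
$$E\int|\tilde w-w|(1+|z|)^{-r}\,dz\to0.$$
The Fourier transform of $\psi\in\mathcal S$ is bounded by $C\|\psi\|_r(1+|z|)^{-r}$. Hence $E\delta_n\to0$.

The assumptions give $1/\phi\in\mathcal O_M$, so $1/\phi\in K_{N_0}$ for some $N_0$. By (7), $R(1/\phi;\hat\varepsilon)\le C\delta_n$. Therefore
$$R(\tilde a;\hat\varepsilon)+\lambda_n\tilde N\le C\delta_n+\lambda_n(N_0+1).$$

Every subsequence has a further subsequence along which $\delta_n/\lambda_n\to0$ almost surely. Along it, $R(\tilde a;\hat\varepsilon)\to0$ and eventually $\tilde a\in K_{N_0+2}$. Theorem 3 applies, with $U$ the set where the transform of the integrable part of $g$ is nonzero. So $\tilde a\hat\varepsilon_1\to\gamma$ almost surely along this subsequence. Convergence in probability follows, and the inverse Fourier transform is continuous on $\mathcal S'$. ∎

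Corollary 4 keeps the model assumptions of [ZW] but changes the estimator, as Proposition 2 requires. It does not provide a data-driven choice of $\lambda_n$.
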